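\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[An elementary proof of Esterle's conjecture]{An elementary proof of Esterle's conjecture on negative powers of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ransford and Verreault recently proved the following conjecture of Esterle.
A Hilbert-space contraction whose spectrum lies in a closed null subset $E$
of the unit circle is unitary, provided that its negative powers grow no
faster than a certain sequence, which tends to infinity and depends only on $E$.

We give a short, self-contained proof that needs no functional model,
inner functions or potential theory. It rests on an estimate for $I-T^*T$,
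obtained by applying the Cauchy--Schwarz inequality to the Fourier series
of a smooth function equal to $1$ near the spectrum of the contraction $T$.
\end{abstract}

\keywords{Contraction, unitary operator, defect operator, Fourier series}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\subjclass[2020]{47A10, 47A30, 47A60}

\maketitle

\section{Introduction and statement of main results}\label{S:Intro}

All operators in this note are bounded and act on complex Hilbert spaces,
which need not be separable. A \emph{contraction} is an operator of norm at
most~$1$. We write $\sigma(T)$ for the spectrum of $T$, and $m$ for normalized
Lebesgue measure on the unit circle $\TT$.

The purpose of the note is to give a direct proof of the next theorem.
It was conjectured by Esterle (see \cite[Conjecture~1.3]{Ra24}) and proved
independently by Ransford \cite{Ra26} and Verreault \cite{Ve26}.

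\begin{theorem}\label{T:Esterle}
Let $E\subset\TT$ be a closed set with $m(E)=0$. Then one can find positive
numbers $u_n\to\infty$ such that every Hilbert-space contraction $T$ satisfying
$\sigma(T)\subset E$ and $\|T^{-n}\|=O(u_n)$ as $n\to\infty$ is unitary.
\end{theorem}

Countable sets were treated by Zarrabi \cite{Za93}, and other classes of sets,
including Carleson sets, by Esterle \cite{Es94a,Es94b} and Kellay \cite{Ke98}.
Kellay also showed that $(u_n)$ has to depend on $E$. In \cite{Ra24}, Ransford
settled the case where $I-T^*T$ has finite rank, and showed that the conclusion
fails whenever $m(E)>0$.

The two earlier proofs of the full theorem follow the plan laid down in
\cite{Ra24}. One passes to the completely non-unitary part of $T$, shows that
its powers and their adjoints tend strongly to zero, and represents it, by the
Sz.-Nagy--Foias model theorem, as the compressed shift of an operator-valued
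inner function $\Theta$. An estimate derived from the commutant lifting theorem
then reduces the problem to a growth theorem for $\|\Theta(\lambda)^{-1}\|$.
Ransford, using a suggestion of Nazarov, obtains the growth theorem from a new
result on removable singularities. Verreault obtains it from estimates of
harmonic measure.

Our proof uses neither this reduction nor the growth theorem. We work with $T$
itself, and estimate its \emph{defect operator}
\[
D:=(I-T^*T)^{1/2}.
\]
For $f\in C^\infty(\TT)$, let $\|f\|_2$ be the norm of $f$ in $L^2(m)$, and let
$\widehat f(n):=\int_\TT f(\zeta)\zeta^{-n}\,dm(\zeta)$. Integration by parts
gives $\widehat f(n)=O(|n|^{-3})$, so that
\begin{equation}\label{E:decay}
\sum_{n\in\ZZ}|n|\,|\widehat f(n)|<\infty.
\end{equation}

\begin{theorem}\label{T:defect}
Let $T$ be a Hilbert-space contraction with $\sigma(T)\subset\TT$ and
$\|T^{-n}\|=O(n)$ as $n\to\infty$. Let $f\in C^\infty(\TT)$ be equal to $1$ on a
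neighbourhood of $\sigma(T)$ in $\TT$. Then
\begin{equation}\label{E:defect}
\|D\|\le \|f\|_2\,\|T^{-N}\|+\sum_{n>N}|\widehat f(-n)|\,\|T^{-n}\|
\quad(N\ge1).
\end{equation}
\end{theorem}

To deduce Theorem~\ref{T:Esterle}, we shall make $\|f\|_2$ small, which is
possible because $m(E)=0$, and then take $N$ so large that the last sum is small
too. Neither choice depends on $T$.


\section{Proof of Theorem~\ref{T:defect}}\label{S:defect}

We need two standard facts, and we prove both. The first belongs to the
functional calculus for operators whose powers grow polynomially; see for
instance \cite[Chapter~5]{CF68}.

\begin{lemma}\label{L:cutoff}
If $T$ and $f$ are as in Theorem~\ref{T:defect}, then
$\sum_{n\in\ZZ}\widehat f(n)T^n=I$, the series being absolutely convergent.
\end{lemma}

\begin{proof}
Put $g:=1-f$. Since $\|T^n\|=O(|n|)$ as $|n|\to\infty$, we have
$\sum_{n\in\ZZ}|\widehat g(n)|\,\|T^n\|<\infty$ by \eqref{E:decay}.
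We must show that $\sum_{n\in\ZZ}\widehat g(n)T^n=0$.

The function $R(\lambda):=\lambda(\lambda I-T)^{-1}$ is continuous on
$\CC\setminus\sigma(T)$. It equals $\sum_{n\ge0}\lambda^{-n}T^n$ if $|\lambda|>1$,
and $-\sum_{n\ge1}\lambda^{n}T^{-n}$ if $|\lambda|<1$. Hence
\[
\sum_{n\in\ZZ}r^{|n|}\zeta^{-n}T^n=R(\zeta/r)-R(r\zeta)
\quad(0<r<1,\ \zeta\in\TT),
\]
the series converging uniformly in $\zeta$ for each $r$. Multiplying by
$g(\zeta)$ and integrating, we get
\[
\sum_{n\in\ZZ}r^{|n|}\widehat g(n)T^n
=\int_\TT g(\zeta)\bigl(R(\zeta/r)-R(r\zeta)\bigr)\,dm(\zeta).
\]
Let $r\to1^-$. The left-hand side tends to $\sum_{n\in\ZZ}\widehat g(n)T^n$, by
dominated convergence. The support of $g$ is compact and disjoint from
$\sigma(T)$, so it has a neighbourhood in $\CC$ on which $R$ is uniformly
continuous. Therefore the integrand on the right tends uniformly to zero.
\end{proof}

The second fact is the telescoping sum familiar from dilation theory
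\cite[Chapter~I]{SFBK10}.

\begin{lemma}\label{L:telescope}
If $T$ is a Hilbert-space contraction, then
$\sum_{n\ge0}\|DT^ny\|^2\le\|y\|^2$ for every vector $y$.
\end{lemma}

\begin{proof}
We have
\[
\|DT^ny\|^2=\langle(I-T^*T)T^ny,T^ny\rangle=\|T^ny\|^2-\|T^{n+1}y\|^2,
\]
so the first $M$ terms add up to $\|y\|^2-\|T^My\|^2\le\|y\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:defect}]
Let $x$ be a unit vector. By Lemma~\ref{L:cutoff}, we have
$Dx=\sum_{n\in\ZZ}\widehat f(n)DT^nx$. As $\|D\|\le1$, this gives
\[
\|Dx\|\le\sum_{n\ge-N}|\widehat f(n)|\,\|DT^nx\|
+\sum_{n>N}|\widehat f(-n)|\,\|T^{-n}\|.
\]
By the Cauchy--Schwarz inequality, Parseval's identity, and
Lemma~\ref{L:telescope} with $y:=T^{-N}x$, the first sum is at most
\[
\|f\|_2\Bigl(\sum_{n\ge-N}\|DT^nx\|^2\Bigr)^{1/2}
\le\|f\|_2\,\|T^{-N}x\|\le\|f\|_2\,\|T^{-N}\|.
\]
Taking the supremum over $x$ yields \eqref{E:defect}.
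\end{proof}


\section{Proof of Theorem~\ref{T:Esterle}}\label{S:Esterle}

\begin{proof}[Proof of Theorem~\ref{T:Esterle}]
For each $k\ge1$, the compact null set $E$ lies in an open subset of $\TT$ of
measure at most $1/k^4$. Let $f_k:\TT\to[0,1]$ be a smooth function that is
supported in this open set and equals $1$ on a neighbourhood of $E$. Then
$\|f_k\|_2\le1/k^2$. Using \eqref{E:decay}, choose integers
$0=N_0<N_1<N_2<\cdots$ such that
\[
\sum_{n>N_k}n\,|\widehat{f_k}(-n)|\le\frac1k\quad(k\ge1),
\]
and define
\[
u_n:=k\quad(N_{k-1}<n\le N_k,\ k\ge1).
\]
This sequence is constructed from $E$ alone, and it tends to infinity.
Moreover $u_n\le n$ for all $n$, because $N_{k-1}\ge k-1$.

Now let $T$ be a Hilbert-space contraction with $\sigma(T)\subset E$ and
$\|T^{-n}\|=O(u_n)$. There is a constant $C$ such that
$\|T^{-n}\|\le Cu_n\le Cn$ for all $n\ge1$, and in particular
$\|T^{-N_k}\|\le Ck$. Theorem~\ref{T:defect}, applied with $f=f_k$ and $N=N_k$,
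gives
\[
\|D\|\le\frac{1}{k^2}\cdot Ck+C\sum_{n>N_k}n\,|\widehat{f_k}(-n)|
\le\frac{2C}{k}\quad(k\ge1).
\]
Hence $D=0$, that is, $T^*T=I$. Since $0\notin\sigma(T)$, the isometry $T$ is
invertible, and so it is unitary.
\end{proof}


\section*{Acknowledgements}

Besides the two classical lemmas, the proof draws on the following earlier ideas.
Testing a distribution with thin support against cut-off functions of small
$L^2$-norm is an old device in harmonic analysis; see for example \cite{AH76}.
Here it is applied, in effect, to the vector-valued distribution
$f\mapsto\sum_n\widehat f(n)DT^nx$. The connection between negative powers and
distributions carried by the spectrum is already present in the work of Esterle
and Kellay \cite{Es94a,Es94b,Ke98}. Smooth cut-offs, in the plane rather than on
the circle, are the basis of Nazarov's idea in \cite[Lemma~2.1]{Ra26}, and a
step-function weight chosen by a diagonal procedure appears in
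\cite[\S2]{Ve26}. The contribution of this note is the inequality
\eqref{E:defect} and the observation that it suffices for
Theorem~\ref{T:Esterle}.


\end{document}
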